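\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of the $\mathrm{A}_2$ Andrews--Gordon identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Warnaar's $\mathrm{A}_2$ Andrews--Gordon identities for the moduli prime to $3$. The only results quoted are the $q$-binomial theorem, the $q$-Chu--Vandermonde sum and the $\mathrm{A}_2^{(1)}$ Macdonald identity. The polynomial identity that starts the induction on the modulus is obtained from row operations on a $3\times 3$ determinant, so that supernomials and cylindric partitions are not needed. Row operations also give the other families in Warnaar's paper, including the conjectured ones, without the $\mathrm{A}_2$ Bailey tree.

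\smallskip
\noindent\textbf{Keywords:} Andrews--Gordon identities, Bailey lemma, Rogers--Ramanujan identities.
\end{abstract}

\maketitle

\section{Introduction}

Few results about $q$-series have been reproved as often as the Rogers--Ramanujan identities \cite{Rogers}
\[
\sum_{n\geq 0}\frac{q^{n^2}}{(q)_n}=\frac{1}{\theta(q;q^5)}
\qquad\text{and}\qquad
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q)_n}=\frac{1}{\theta(q^2;q^5)}.
\]
We write $(a)_n=(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$ for $0\leq n\leq\infty$, and $\theta(a;q):=(a;q)_\infty(q/a;q)_\infty$, with several arguments of $\theta$ denoting a product. The coefficient $\qbin{n}{m}$ is $(q)_n/((q)_m(q)_{n-m})$ if $0\leq m\leq n$ and zero otherwise.

Gordon \cite{Gordon} and Andrews \cite{Andrews} extended these identities to all odd moduli. The analytic form of their result is
\[
\sum_{n_1\geq\cdots\geq n_{k-1}\geq 0}
\frac{q^{n_1^2+\dots+n_{k-1}^2+n_s+\dots+n_{k-1}}}
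{(q)_{n_1-n_2}\cdots(q)_{n_{k-2}-n_{k-1}}(q)_{n_{k-1}}}
=\frac{(q^{2k+1};q^{2k+1})_\infty}{(q)_\infty}\,\theta(q^s;q^{2k+1}),
\qquad 1\leq s\leq k.
\]
The case $s=k$ has a very short proof. Following Bressoud \cite{Bressoud}, one starts from the $q$-binomial theorem, raises the modulus by repeated use of one terminating sum, and ends with the triple product identity.

Up to a simple factor, the above products are principally specialised characters of $\mathrm{A}_1^{(1)}$. Andrews, Schilling and Warnaar \cite{ASW} found analogous identities for $\mathrm{A}_2^{(1)}$, but for general modulus their series carry a surplus factor $1/(q)_\infty$. After work on the moduli $7$ and $8$ by Corteel and Welsh \cite{CW} and by Corteel, Dousse and Uncu \cite{CDU}, Warnaar removed this factor for all moduli prime to $3$. His main theorem \cite[Theorem 1.1]{W23} is as follows.

\begin{theorem}[$\mathrm{A}_2$ Andrews--Gordon identities]\label{Thm_main}
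For $k\geq 1$ and $m_k:=2n_k$,
\begin{multline}\label{Eq_3k2}
\sum_{\substack{n_1,\dots,n_k\geq 0\\ m_1,\dots,m_{k-1}\geq 0}}
\frac{q^{n_k^2}}{(q)_{n_1}}\prod_{i=1}^{k-1}q^{n_i^2-n_im_i+m_i^2}
\qbin{n_i}{n_{i+1}}\qbin{n_i-n_{i+1}+m_{i+1}}{m_i}\\
=\frac{(q^{3k+2};q^{3k+2})_\infty^2}{(q)_\infty^2}\,
\theta(q^k,q^{k+1},q^{k+1};q^{3k+2}).
\end{multline}
For $k\geq 2$,
\begin{multline}\label{Eq_3k1}
\sum_{\substack{n_1,\dots,n_{k-1}\geq 0\\ m_1,\dots,m_{k-1}\geq 0}}
\frac{q^{\sum_{i=1}^{k-1}(n_i^2-n_im_i+m_i^2)}}{(q)_{n_1}}
\qbin{2n_{k-1}}{m_{k-1}}
\prod_{i=1}^{k-2}\qbin{n_i}{n_{i+1}}\qbin{n_i-n_{i+1}+m_{i+1}}{m_i}\\
=\frac{(q^{3k+1};q^{3k+1})_\infty^2}{(q)_\infty^2}\,
\theta(q^k,q^k,q^{k+1};q^{3k+1}),
\end{multline}
and for $k=1$ the right-hand side of \eqref{Eq_3k1} equals $1$.
\end{theorem}

The existing proof is spread over \cite{ASW} and \cite{W23}. Besides the Macdonald identity it has three ingredients.
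\begin{enumerate}
\item A polynomial seed. In \cite{ASW} this comes from an identity for $\mathrm{A}_2$ supernomial coefficients, whose lengthy proof involves three auxiliary families of polynomials and two of Sears' ${}_3\phi_2$ transformations. One may instead appeal to the Gessel--Krattenthaler theory of cylindric partitions \cite{GK}.
\item The $\mathrm{A}_2$ Bailey lemma, proved in \cite{ASW} with the help of a ${}_3\phi_2$ transformation, and in \cite{W06} with Hall--Littlewood functions.
\item The removal of $1/(q)_\infty$, which \cite{W23} derives from a transformation of Heine.
\end{enumerate}
More recently Warnaar \cite{W25} extended the second ingredient to a four-parameter Bailey tree. With it he proved a conjecture of Kanade and Russell \cite{KR}, and thereby the Andrews--Gordon identities left open in \cite{W23}. The conjectures of \cite{W23} on rank-$3$ cylindric partitions were deduced from this work in \cite{CNTW}. The sums in Theorem~\ref{Thm_main} have also been linked to the curves $X^a=Y^b$, see \cite{HLO,LO}.

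The three-step plan is due to the authors of \cite{ASW,W23}, and we keep it. Our contribution is to make every step elementary and short, which gives a complete proof in the style of Bressoud's. The main new point concerns the seed. We recognise its generating function as a determinant whose rows are $f$, $xf$ and $x^2f$, where $f=(x)_L$, reduced by the rule $x^3f(x)\mapsto zf(qx)$. The two factorisations
\[
(x)_{L+1}=(1-q^Lx)(x)_L=(1-x)(qx)_L
\]
then turn directly into the $q$-Pascal recurrence. For the second and third steps we insert one instance of the $q$-Chu--Vandermonde sum. In the second step this makes all the sums decouple, and in the third it makes the required symmetry visible. No hypergeometric transformation formula is quoted.

Section~\ref{Sec_Main} fixes notation and states a bounded form of Theorem~\ref{Thm_main}, as well as a result containing Warnaar's other families. Section~\ref{Sec_hyper} proves two summation lemmas, and Section~\ref{Sec_seed} proves the seed. The proof of Theorem~\ref{Thm_main} is completed in Section~\ref{Sec_proof1}. Section~\ref{Sec_proof2}, which is not needed for that theorem, treats the other families.

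\section{Main results}\label{Sec_Main}

We work with formal Laurent series in $q$. Put $h_j:=1/(q)_j$ for $j\geq 0$ and $h_j:=0$ for $j<0$. A sum with no stated range runs over all integers.

\subsection{A bounded identity}
Let $Q:=\{y\in\mathbb{Z}^3: y_1+y_2+y_3=0\}$ and $\rho:=(1,0,-1)$. For $y\in Q$ define
\[
\nu(y):=\tfrac12(y_1^2+y_2^2+y_3^2),\qquad
E(y):=\tfrac13\big(\nu(y)+y_1-y_3\big),\qquad
\chi(y):=\Big(\frac{y_1-y_2+1}{3}\Big),
\]
the last being a Legendre symbol. If $v:=y+\rho$, then $\nu(v)=3E(y)+1$. Moreover, $\chi(y)\neq 0$ exactly when the entries of $v$ are distinct modulo $3$. In that case $v\in w\rho+3Q$ for a unique $w\in S_3$, we have $\chi(y)=\operatorname{sgn}(w)$, and $E(y)$ is an integer. Terms with $\chi(y)=0$ are omitted from all sums.

For $y\in\mathbb{Z}^3$ and $N,M\in\mathbb{Z}$ let
\[
\Phi_{N,M}(y):=(q)_{N+M}\prod_{i=1}^3 h_{N-y_i}h_{M+y_i},
\]
read as zero if $N+M<0$. It vanishes unless $-M\leq y_i\leq N$ for all $i$. For a modulus $K=3\kappa+\sigma$, with $\kappa\geq 1$ and $\sigma=\pm1$, we define the finite sum
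\[
\beta_K(N,M):=\sum_{y\in Q}\chi(y)\,q^{\sigma E(y)+\kappa\nu(y)}\,\Phi_{N,M}(y).
\]

Let $T_K(n,m)$ be the part of the modulus-$K$ sum in Theorem~\ref{Thm_main} with $(n_1,m_1)=(n,m)$. Since $h_n\qbin{n}{n'}=h_{n-n'}h_{n'}$, this means that
\begin{gather}
T_5(n,m)=\delta_{m,2n}\,q^{n^2}h_n,\qquad
T_7(n,m)=q^{n^2-nm+m^2}h_n\qbin{2n}{m},\label{Eq_T57}\\
T_{K+3}(n,m)=q^{n^2-nm+m^2}\sum_{n',m'\geq 0}h_{n-n'}\qbin{n-n'+m'}{m}T_K(n',m').
\label{Eq_Trec}
\end{gather}

\begin{theorem}\label{Thm_bounded}
If $K\geq 5$ is prime to $3$ and $N,M\geq 0$, then
\begin{equation}\label{Eq_bounded}
\beta_K(N,M)=h_M\sum_{n,m\geq 0}h_{N-n}\,h_{M-n+m}\,T_K(n,m).
\end{equation}
\end{theorem}

This identity is implicit in \cite{ASW} combined with \cite[Proposition 7.1]{W23}. Theorem~\ref{Thm_main} is its limit as $N,M\to\infty$.

\subsection{Further families}
For $a,b\geq 0$ put
\[
P_{K;a,b}:=\frac{(q^K;q^K)_\infty^2}{(q)_\infty^2}
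\sum_{j=0}^{\min\{a,b\}}q^j\,\theta(q^{a+1-j},q^{b+1-j},q^{a+b+2-2j};q^K).
\]

\begin{theorem}\label{Thm_further}
Let $k\geq 1$ and $0\leq a,b\leq k$. With $n_{k+1}:=0$ and $m_{k+1}:=n_k$,
\[
\sum_{\substack{n_1,\dots,n_k\geq 0\\ m_1,\dots,m_k\geq 0}}
\frac{q^{\sum_{i=a+1}^kn_i+\sum_{i=b+1}^km_i}}{(q)_{n_1}}
\prod_{i=1}^{k}q^{n_i^2-n_im_i+m_i^2}
\qbin{n_i}{n_{i+1}}\qbin{n_i-n_{i+1}+m_{i+1}+\delta_{i,b}}{m_i}=P_{3k+4;a,b}.
\]
If $b<k$ then, with $m_k:=2n_k$,
\[
\sum_{\substack{n_1,\dots,n_k\geq 0\\ m_1,\dots,m_{k-1}\geq 0}}
\frac{q^{n_k^2+\sum_{i=a+1}^kn_i+\sum_{i=b+1}^{k-1}m_i}}{(q)_{n_1}}
\prod_{i=1}^{k-1}q^{n_i^2-n_im_i+m_i^2}
\qbin{n_i}{n_{i+1}}\qbin{n_i-n_{i+1}+m_{i+1}+\delta_{i,b}}{m_i}=P_{3k+2;a,b}.
\]
\end{theorem}

The case $a=b$ contains the families III and III$'$ of \cite{W23}. The case $b=0$ gives the families II and II$'$, which were proved there only for $a\in\{0,k-1,k\}$. The general statement follows from \cite[Proposition 7.3]{W23} and \cite[Theorem 1.2]{W25}, so here too it is the proof that is new.

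\section{Hypergeometric preliminaries}\label{Sec_hyper}

We quote three classical results. The first two are the $q$-binomial theorem and the $q$-Chu--Vandermonde sum \cite[(II.4), (II.7)]{GR}: for integers $L,A,B\geq 0$ and $m\in\mathbb{Z}$,
\begin{equation}\label{Eq_classical}
(x)_L=\sum_j(-1)^jq^{\binom j2}\qbin{L}{j}x^j,\qquad
\sum_jq^{j(j+m)}\qbin{A}{j}\qbin{B}{j+m}=\qbin{A+B}{A+m}.
\end{equation}
The third is the $\mathrm{A}_2^{(1)}$ Macdonald identity \cite{Macdonald}. With the affine Weyl group parametrised by $y+\rho\in w\rho+3Q$, it reads
\begin{equation}\label{Eq_Macdonald}
\sum_{y\in Q}\chi(y)\,p^{E(y)}s^{-y_1}t^{y_3}=(p;p)_\infty^2\,\theta(s,t,st;p).
\end{equation}

We use the $q$-Chu--Vandermonde sum in the following form. For all integers $a,b,c,d$,
\begin{subequations}\label{Eq_V}
\begin{align}
(q)_{c+d-a-b}\,h_{c-a}h_{c-b}h_{d-a}h_{d-b}
&=\sum_jq^{(j-a)(j-b)}\,h_{j-a}h_{j-b}h_{c-j}h_{d-j}\label{Eq_V1}\\
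&=\sum_jq^{(c-j)(d-j)}\,h_{j-a}h_{j-b}h_{c-j}h_{d-j},\label{Eq_V2}
\end{align}
\end{subequations}
where the left side is zero if $c+d<a+b$. Indeed, everything vanishes if $c<a$ or $d<b$. Otherwise \eqref{Eq_V1} is the second sum in \eqref{Eq_classical} with $(A,B,m)=(c-a,d-b,a-b)$. The substitution $(j,a,b,c,d)\mapsto(-j,-c,-d,-a,-b)$ turns \eqref{Eq_V1} into \eqref{Eq_V2}. Letting $d\to\infty$ in \eqref{Eq_V1} gives
\begin{equation}\label{Eq_D}
h_{c-a}h_{c-b}=\sum_jq^{(j-a)(j-b)}\,h_{j-a}h_{j-b}h_{c-j}.
\end{equation}

\begin{lemma}\label{Lem_swap}
For integers $A,B\geq 0$ and $u\in\mathbb{Z}$,
\[
\sum_jq^{j(j+u)}\qbin{A}{j}h_{j+B+u}=\sum_jq^{j(j+u)}\qbin{B}{j}h_{j+A+u}.
\]
\end{lemma}

\begin{lemma}\label{Lem_chain}
Let $y\in\mathbb{Z}^3$, $e_1:=y_1+y_2+y_3$ and $e_2:=y_1y_2+y_1y_3+y_2y_3$. For $N,M\in\mathbb{Z}$,
\begin{equation}\label{Eq_chain}
\sum_{r,s}q^{r^2-rs+s^2-e_1(r-s)}\,h_{N-r}h_{M-s}\,\Phi_{r,s}(y)=q^{-e_2}\,\Phi_{N,M}(y).
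\end{equation}
\end{lemma}

Lemma~\ref{Lem_swap} occurs in the proof of \cite[Lemma 7.2]{W23}, and Lemma~\ref{Lem_chain} is a form of the type II case of \cite[Theorem 4.3]{ASW}. The expansion with which we begin its proof was suggested by the rank-reducing formulas for $q$-Whittaker functions \cite{GLO}. A similar decoupling of sums occurs in the type I case of \cite{ASW}.

\begin{proof}[Proof of Lemma~\ref{Lem_swap}]
By \eqref{Eq_D} with $(a,b,c)=(0,-j-u,B)$, we have $h_{j+B+u}=\sum_iq^{i(i+j+u)}\qbin{B}{i}h_{i+j+u}$. The left side is therefore
\[
\sum_{i,j}q^{i^2+ij+j^2+u(i+j)}\qbin{A}{j}\qbin{B}{i}h_{i+j+u},
\]
which is symmetric in $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem_chain}]
Put $t:=y_1+y_2$. By \eqref{Eq_V2} with $(a,b,c,d)=(y_1,y_2,r,s+t)$,
\[
\Phi_{r,s}(y)=h_{r-y_3}h_{s+y_3}\sum_jq^{(r-j)(s+t-j)}\,h_{j-y_1}h_{j-y_2}h_{r-j}h_{s+t-j}.
\]
Insert this in \eqref{Eq_chain}. The terms in $rs$ cancel, and the total exponent of $q$ is
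\[
(j-y_1)(j-y_2)+(r-j)(r-y_3)+(s+t-j)(s+y_3)-e_2.
\]
Hence $q^{e_2}$ times the left side of \eqref{Eq_chain} is the finite sum
\[
\sum_jq^{(j-y_1)(j-y_2)}h_{j-y_1}h_{j-y_2}
\sum_rq^{(r-j)(r-y_3)}h_{r-j}h_{r-y_3}h_{N-r}
\sum_sq^{(s+t-j)(s+y_3)}h_{s+t-j}h_{s+y_3}h_{M-s}.
\]
By \eqref{Eq_D}, the sums over $r$ and $s$ are $h_{N-j}h_{N-y_3}$ and $h_{M+t-j}h_{M+y_3}$. The sum over $j$ is then \eqref{Eq_V1} with $(a,b,c,d)=(y_1,y_2,N,M+t)$, and the result is $\Phi_{N,M}(y)$.
\end{proof}

\section{The moduli $2$ and $4$}\label{Sec_seed}

For $\sigma=1$ the next result is the $\mathrm{A}_2$ Euler identity \cite[(5.15)]{ASW}, see also \cite{GK}. The passage to $\sigma=-1$ by inverting $q$ is as in \cite{ASW,W06}.

\begin{proposition}\label{Prop_seed}
For $\sigma=\pm1$ and $N,M\geq 0$, we have $\beta_{3+\sigma}(N,M)=q^{(1-\sigma)NM}h_Nh_Mh_{N+M}$.
\end{proposition}

\begin{proof}
Let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be the standard basis of $\mathbb{Z}[q,z]^3$. Map polynomials in $x$ to row vectors by the $\mathbb{Z}[q]$-linear rule
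\[
x^{3j+i}\longmapsto z^jq^{3\binom j2+ij}\,\varepsilon_i\qquad(j\geq 0,\ i=0,1,2),
\]
and let $[f_1,f_2,f_3]$ be the determinant of the images of $f_1,f_2,f_3$. Raising $j$ by one multiplies the image by $zq^{3j+i}$, so that
\begin{equation}\label{Eq_rule}
[f_1,f_2,x^3f(x)]=z\,[f_1,f_2,f(qx)].
\end{equation}

We first expand $D(f;z):=[f,xf,x^2f]$. The determinant $[x^{a_1},x^{a_2},x^{a_3}]$ vanishes unless the $a_i$ are distinct modulo $3$. In that case $(a_1,a_2,a_3)=(n-y_1,n+1-y_2,n+2-y_3)$ for a unique $n\geq 0$ and $y\in Q$, and
\[
[x^{a_1},x^{a_2},x^{a_3}]=\chi(y)\,z^nq^{\binom n2+E(y)}.
\]
Here the sign is the Legendre symbol of $a_2-a_1$. For the exponent of $q$, note that $3\binom j2+ij=\frac16\big(a(a-3)-i(i-3)\big)$ when $a=3j+i$. The three such terms add up to $\frac16\big(3(n+1)(n-2)+2\nu(y+\rho)+4\big)=\binom n2+E(y)$. Thus, for $f=\sum_jc_jx^j$,
\begin{equation}\label{Eq_expand}
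D(f;z)=\sum_{n\geq 0}z^nq^{\binom n2}\sum_{y\in Q}\chi(y)\,q^{E(y)}c_{n-y_1}c_{n-y_2}c_{n-y_3}.
\end{equation}
In particular $D(f(qx);z)=D(f;zq^3)$.

Now take $f:=(x)_L$, $\tilde f:=f(qx)$ and $g:=(x)_{L+1}$, so that $g=(1-q^Lx)f=(1-x)\tilde f$. Writing the last row of $D(g;z)$ as $x^2f-q^Lx^3f$ and using \eqref{Eq_rule}, we get
\[
D(g;z)=[g,xg,x^2f]-zq^L[g,xg,\tilde f].
\]
By $g=(1-q^Lx)f$, the first determinant reduces to $[f,xf,x^2f]$. By $g=(1-x)\tilde f$, the second reduces to $[-x\tilde f,-x^2\tilde f,\tilde f]=[\tilde f,x\tilde f,x^2\tilde f]$. Therefore
\begin{equation}\label{Eq_Drec}
D\big((x)_{L+1};z\big)=D\big((x)_L;z\big)-zq^LD\big((x)_L;zq^3\big).
\end{equation}
By \eqref{Eq_expand} and the $q$-binomial theorem, $D((x)_L;z)=\sum_n(-z)^nq^{4\binom n2}d_{L,n}$, where
\[
d_{L,n}:=\sum_{y\in Q}\chi(y)\,q^{E(y)+\nu(y)}\prod_{i=1}^3\qbin{L}{n-y_i}.
\]
So \eqref{Eq_Drec} is the $q$-Pascal recurrence $d_{L+1,n}=d_{L,n}+q^{L+1-n}d_{L,n-1}$. As $d_{0,n}=\delta_{n,0}$, it follows that $d_{L,n}=\qbin{L}{n}$.

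Take $(L,n)=(N+M,N)$. Replacing $q$ by $1/q$ multiplies $\qbin{L}{N}$ by $q^{-NM}$ and $\prod_i\qbin{L}{N-y_i}$ by $q^{2\nu(y)-3NM}$. Hence, for both values of $\sigma$,
\[
\sum_{y\in Q}\chi(y)\,q^{\sigma E(y)+\nu(y)}\prod_{i=1}^3\qbin{L}{N-y_i}=q^{(1-\sigma)NM}\qbin{L}{N}.
\]
Multiplying by $h_L^2$ gives the claim.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorems~\ref{Thm_bounded} and \ref{Thm_main}}\label{Sec_proof1}

For $y\in Q$ we have $e_1=0$ and $e_2=-\nu(y)$, and $\Phi_{r,s}(y)=0$ unless $r,s\geq 0$. Lemma~\ref{Lem_chain} thus gives
\begin{equation}\label{Eq_step}
\beta_{K+3}(N,M)=\sum_{r,s\geq 0}q^{r^2-rs+s^2}h_{N-r}h_{M-s}\,\beta_K(r,s).
\end{equation}
We prove \eqref{Eq_bounded} by induction on $K$ in steps of $3$. By \eqref{Eq_step}, Proposition~\ref{Prop_seed} and $h_{M-s}h_s=h_M\qbin{M}{s}$,
\[
\beta_{6+\sigma}(N,M)=h_M\sum_{r\geq 0}q^{r^2}h_{N-r}h_r\sum_sq^{s(s-\sigma r)}\qbin{M}{s}h_{s+r}.
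\]
Apply Lemma~\ref{Lem_swap} with $(A,B,u)=(M,(1+\sigma)r,-\sigma r)$. The inner sum becomes $h_{M+r}$ if $\sigma=-1$, and $\sum_mq^{m(m-r)}\qbin{2r}{m}h_{M-r+m}$ if $\sigma=1$. By \eqref{Eq_T57}, this is \eqref{Eq_bounded} for $K=5$ and $K=7$.

If \eqref{Eq_bounded} holds for $K$, then \eqref{Eq_step} gives
\[
\beta_{K+3}(N,M)=h_M\sum_{r,n',m'\geq 0}q^{r^2}h_{N-r}h_{r-n'}T_K(n',m')
\sum_sq^{s(s-r)}\qbin{M}{s}h_{s-n'+m'}.
\]
Only $r\geq n'$ contributes, so Lemma~\ref{Lem_swap} applies with $(A,B,u)=(M,r-n'+m',-r)$. The inner sum becomes
\[
\sum_mq^{m(m-r)}\qbin{r-n'+m'}{m}h_{M-r+m}.
\]
By \eqref{Eq_Trec}, this is \eqref{Eq_bounded} for $K+3$, and Theorem~\ref{Thm_bounded} is proved.

Now let $N,M\to\infty$ in \eqref{Eq_bounded}. The limit may be taken termwise in the $q$-adic topology. Indeed, $h_j$ and $\Phi_{N,M}(y)$ are power series, $T_K(n,m)$ is divisible by a power of $q$ that tends to infinity with $n+m$, and the exponent
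\[
\sigma E(y)+\kappa\nu(y)=KE(y)-\kappa y_1+\kappa y_3
\]
tends to infinity with $y$. Since $h_j\to(q)_\infty^{-1}$ and $\Phi_{N,M}(y)\to(q)_\infty^{-5}$, the Macdonald identity \eqref{Eq_Macdonald} with $(p,s,t)=(q^K,q^\kappa,q^\kappa)$ yields
\[
\sum_{n,m\geq 0}T_K(n,m)=\frac{(q^K;q^K)_\infty^2}{(q)_\infty^2}\,\theta(q^\kappa,q^\kappa,q^{2\kappa};q^K).
\]
As $\theta(q^{2\kappa};q^K)=\theta(q^{\kappa+\sigma};q^K)$, this is \eqref{Eq_3k2} for $(\kappa,\sigma)=(k+1,-1)$ and \eqref{Eq_3k1} for $(\kappa,\sigma)=(k,1)$. The last claim of Theorem~\ref{Thm_main} is immediate from $\theta(q,q,q^2;q^4)=(q;q^2)_\infty^2(q^2;q^4)_\infty^2$. \qed

\subsection{Proof of Theorem~\ref{Thm_further}}\label{Sec_proof2}

The idea of replacing a Bailey lattice by a determinant evaluation comes from \cite[Section 3]{ASW}. We show that three such evaluations suffice for all $a$ and $b$.

Fix $\sigma=\pm1$, and for $k\geq 0$ put $K:=3k+3+\sigma$. For a function $f$ of $N,M\geq 0$, let
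\[
(\B_{i,j}f)(N,M):=\sum_{r,s\geq 0}q^{r^2-rs+s^2+ir+js}h_{N-r}h_{M-s}f(r,s).
\]
Writing $a^-:=\max\{a-1,0\}$, define $F^k_{a,b}$ for $0\leq a,b\leq k$ by
\[
F^0_{0,0}(N,M):=q^{(1-\sigma)NM}h_Nh_Mh_{N+M+1},\qquad
F^k_{a,b}:=\B_{\delta_{a,0},\delta_{b,0}}F^{k-1}_{a^-,b^-}.
\]
We compute the limit of $F^k_{a,b}$ as $N,M\to\infty$ in two ways.

\subsubsection{The sum side}
Let $k,a,b$ be as in Theorem~\ref{Thm_further}, and let $T(n,m)$ be the part of its modulus-$K$ sum with $(n_1,m_1)=(n,m)$. Then
\[
F^k_{a,b}(N,M)=h_M\sum_{n,m\geq 0}h_{N-n}\,h_{M-n+m+\delta_{b,0}}\,T(n,m).
\]
This follows by the induction of Section~\ref{Sec_proof1}. Lemma~\ref{Lem_swap} is now used with $A=M$ and
\[
(B,u)=\begin{cases}
\big((1+\sigma)r+\delta_{b,1},\ \delta_{b,0}-\sigma r\big)&\text{for $k=1$},\\
\big(r-n'+m'+\delta_{b,1},\ \delta_{b,0}-r\big)&\text{for $k\geq 2$},
\end{cases}
\]
where we note that $\delta_{b,0}+\delta_{b,1}=\delta_{b^-,0}$. So $(q)_\infty^3F^k_{a,b}$ tends to the sum in the theorem.

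\subsubsection{The product side}
Write $\langle G\rangle_{K;a,b}:=\sum_{y\in Q}\chi(y)q^{KE(y)-ay_1+by_3}G(y)$. With $v=y+\rho$, define three functions of $N,M\geq 0$ by
\[
U_K:=\langle\Phi_{N+1,M+1}(v)\rangle_{K;1,1},\quad
V_{K,a}:=\langle\Phi_{N,M+1}(v_1-1,v_2,v_3)\rangle_{K;a,1},\quad
W_{K,a,b}:=\langle\Phi_{N,M}(y)\rangle_{K;a,b}.
\]

\begin{lemma}
For all integers $a$ and $b$,
\begin{gather}
\B_{1,1}U_K=U_{K+3},\qquad \B_{0,1}V_{K,a}=V_{K+3,a+1},\qquad
\B_{0,0}W_{K,a,b}=W_{K+3,a+1,b+1},\label{Eq_three}\\
V_{K,1}=U_K,\qquad V_{K,0}=q^NU_K,\qquad W_{K,a,1}=V_{K,a}-q^{M+1}V_{K,a-1}.\label{Eq_rows}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem_chain} to the vectors $v$, $(v_1-1,v_2,v_3)$ and $y$, shifting both $(N,M)$ and $(r,s)$ by $(1,1)$, $(0,1)$ and $(0,0)$ respectively. The values of $(e_1,-e_2)$ are $(0,3E+1)$, $(-1,3E-y_1)$ and $(0,3E-y_1+y_3)$, where $E=E(y)$. The exponents on the left of \eqref{Eq_chain} exceed $r^2-rs+s^2$ by $r+s+1$, $s$ and $0$. Terms with $r<0$ or $s<0$ vanish, because $v\neq 0$ and because $(v_1-1,v_2,v_3)$ has both a negative and a nonnegative entry. This proves \eqref{Eq_three}.

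For Laurent polynomials $f_1,f_2,f_3$ in $x$, set
\[
\{f_1,f_2,f_3\}:=\sum_{y\in Q}\chi(y)\,q^{KE(y)}\prod_{i=1}^3h_{N+1-v_i}h_{M+1+v_i}f_i(q^{v_i}).
\]
This form is alternating, since $\chi(y)$ is antisymmetric and $E(y)$ is symmetric in $v$. Put $L:=N+M$, $\xi:=q^{N+1}$, $\eta:=q^{M+1}$ and $\phi:=1-\xi/x$. From $h_{j-1}=(1-q^j)h_j$, valid for all integers $j$, we obtain
\begin{align*}
U_K&=q^2(q)_{L+2}\,\{x^{-1},\,1,\,x\},\\
V_{K,a}&=q^{a+1}(q)_{L+1}\,\{x^{-a}(1-\eta x),\ \phi,\ x\phi\},\\
W_{K,a,1}&=q^{a+1}(q)_L\,\{x^{-a}(1-\eta x)(1-\eta x/q),\ (1-\eta x)\phi,\ (x-\xi/q)\phi\}.
\end{align*}
In the basis $x^{-1},1,x$, the arguments in $V_{K,1}$ have determinant $1-\xi\eta=1-q^{L+2}$, and those in $V_{K,0}$ have determinant $\xi(1-\xi\eta)$. This gives the first two relations of \eqref{Eq_rows}. In the basis $\phi,x\phi$, the last two arguments in $W_{K,a,1}$ have determinant $1-\xi\eta/q=1-q^{L+1}$. Expanding the factor $1-\eta x/q$ then gives the third relation.
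\end{proof}

We claim that
\begin{equation}\label{Eq_claim}
F^k_{a,0}=V_{K,a+1}\quad(0\leq a\leq k),\qquad
F^k_{a,b}-qF^k_{a-1,b-1}=W_{K,a+1,b+1}\quad(1\leq b\leq a\leq k).
\end{equation}
For $k=0$, \eqref{Eq_rows} gives $\beta_K=W_{K,1,1}=(1-q^{N+M+1})V_{K,1}$, so the claim is Proposition~\ref{Prop_seed}. Let $k\geq 1$. The first formula follows from \eqref{Eq_three} by induction, using $V_{K,1}=U_K$ when $a=0$. So does the second formula when $b\geq 2$. For $b=1$ we have $F^k_{a,1}=\B_{0,0}V_{K-3,a}$ and $F^k_{a-1,0}=V_{K,a}=\B_{0,1}V_{K-3,a-1}$, whence
\[
F^k_{a,1}-qF^k_{a-1,0}=\B_{0,0}\big(V_{K-3,a}-q^{M+1}V_{K-3,a-1}\big)
=\B_{0,0}W_{K-3,a,1}=W_{K,a+1,2}.
\]
This proves \eqref{Eq_claim}. For $a\geq b$ it telescopes to
\[
F^k_{a,b}=q^bV_{K,a-b+1}+\sum_{j=0}^{b-1}q^jW_{K,a+1-j,b+1-j}.
\]
As $N,M\to\infty$, the functions $V_{K,a}$ and $W_{K,a,b}$ tend termwise to $(q)_\infty^{-5}\langle 1\rangle_{K;a,1}$ and $(q)_\infty^{-5}\langle 1\rangle_{K;a,b}$. By \eqref{Eq_Macdonald}, $(q)_\infty^3F^k_{a,b}$ therefore tends to $P_{K;a,b}$. The same holds for $a<b$, since $F^k_{a,b}(N,M)=F^k_{b,a}(M,N)$ and $P_{K;a,b}=P_{K;b,a}$. Comparison with the sum side completes the proof. \qed

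\begin{thebibliography}{99}

\bibitem{Andrews}
G.~E. Andrews, \emph{An analytic generalization of the Rogers--Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 4082--4085.

\bibitem{ASW}
G.~E. Andrews, A. Schilling and S.~O. Warnaar, \emph{An $\mathrm{A}_2$ Bailey lemma and Rogers--Ramanujan-type identities}, J. Amer. Math. Soc. \textbf{12} (1999), 677--702.

\bibitem{Bressoud}
D.~M. Bressoud, \emph{An easy proof of the Rogers--Ramanujan identities}, J. Number Theory \textbf{16} (1983), 235--241.

\bibitem{CNTW}
S. Chern, T. Nguyen, C. Tran and T. Wakhare, \emph{The bivariate generating function for cylindric partitions of rank three}, arXiv:2610.40079.

\bibitem{CDU}
S. Corteel, J. Dousse and A.~K. Uncu, \emph{Cylindric partitions and some new $\mathrm{A}_2$ Rogers--Ramanujan identities}, Proc. Amer. Math. Soc. \textbf{150} (2022), 481--497.

\bibitem{CW}
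S. Corteel and T. Welsh, \emph{The $\mathrm{A}_2$ Rogers--Ramanujan identities revisited}, Ann. Comb. \textbf{23} (2019), 683--694.

\bibitem{GR}
G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{GLO}
A. Gerasimov, D. Lebedev and S. Oblezin, \emph{On $q$-deformed $\mathfrak{gl}_{\ell+1}$-Whittaker function I}, Comm. Math. Phys. \textbf{294} (2010), 97--119.

\bibitem{GK}
I.~M. Gessel and C. Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

\bibitem{Gordon}
B. Gordon, \emph{A combinatorial generalization of the Rogers--Ramanujan identities}, Amer. J. Math. \textbf{83} (1961), 393--399.

\bibitem{HLO}
Y. Huang, K. Lau and K. Ono, \emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.

\bibitem{KR}
S. Kanade and M.~C. Russell, \emph{Completing the $\mathrm{A}_2$ Andrews--Schilling--Warnaar identities}, Int. Math. Res. Not. IMRN (2023), 17100--17155.

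\bibitem{LO}
K. Lau and K. Ono, \emph{Modularity of point counts for the curves $X^a=Y^b$: new Rogers--Ramanujan identities}, arXiv:2608.05480.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. \textbf{15} (1972), 91--143.

\bibitem{Rogers}
L.~J. Rogers, \emph{Second memoir on the expansion of certain infinite products}, Proc. London Math. Soc. \textbf{25} (1894), 318--343.

\bibitem{W06}
S.~O. Warnaar, \emph{Hall--Littlewood functions and the $\mathrm{A}_2$ Rogers--Ramanujan identities}, Adv. Math. \textbf{200} (2006), 403--434.

\bibitem{W23}
S.~O. Warnaar, \emph{The $\mathrm{A}_2$ Andrews--Gordon identities and cylindric partitions}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 715--765, arXiv:2111.07550.

\bibitem{W25}
S.~O. Warnaar, \emph{An $\mathrm{A}_2$ Bailey tree and $\mathrm{A}_2^{(1)}$ Rogers--Ramanujan-type identities}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1627, arXiv:2303.09069.

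\end{thebibliography}

\end{document}
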